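\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}

\title[Conical Type II Singularities of the Ricci Flow]
{A Short Construction of Conical Type II Singularities of the Ricci Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Stolarski proved that if $N^p$ is a closed Einstein manifold with positive
Einstein constant and $q \ge 10$, then $N^p \times S^{q+1}$ carries Ricci flows
whose curvature blows up faster than any prescribed power of $(T-t)^{-1}$ and
whose parabolic rescalings converge to a Ricci-flat cone.
We give a short proof of this theorem.
It rests on two explicit barriers and one weighted $L^2$ estimate for a scalar
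equation, and it needs neither matched asymptotics nor heat kernel bounds.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $g(t)$, $t \in [0,T)$, solve the Ricci flow equation
$$\partial_t g = -2Rc$$
on a closed manifold $M$.
If $T$ is finite and maximal, the curvature is unbounded as $t \nearrow T$.
Following Hamilton \cite{Ham95}, one calls the singularity \emph{type I} when
$(T-t)\sup_M|Rm|$ stays bounded and \emph{type II} when it does not.

Gu and Zhu \cite{GZ08} found type II singularities on spheres, and Angenent,
Isenberg, and Knopf \cite{AIK15} produced examples with the rates
$(T-t)^{-2+2/j}$, $j \ge 3$.
Stolarski \cite[Theorem 1.1]{Sto24} showed that no power of $(T-t)^{-1}$ bounds
the curvature in general.
We give a new proof of his theorem, in the following form.

\begin{thm} \label{main}
Let $(N^p,g_N)$ be a closed, connected Einstein manifold with positive Einstein
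constant, scaled so that $Rc_{g_N} = (p-1)g_N$. Let $q \ge 10$ and $k>1$.
There exist a point $o \in S^{q+1}$ and a smooth Ricci flow $g(t)$,
$0 \le t<T<\infty$, on $M = N \times S^{q+1}$ with the following properties,
where $\Sigma = N \times \{o\}$.
\begin{enumerate}
\item The flow has a type II singularity at time $T$, and
$$\lim_{t \nearrow T}\ (T-t)^k \sup_M |Rm|_{g(t)} = \infty.$$
\item The singularity is local: the curvature stays bounded on a fixed nonempty
open set, and $|Rm| \le C\big(1+d_{g(t)}(\cdot,\Sigma)^{-2}\big)$.
\item As $t \nearrow T$, the manifolds $(M,(T-t)^{-1}g(t))$, based at a point of
$\Sigma$, converge to the cone over $N \times S^q$, based at its vertex, with
the Ricci-flat metric
$$g_{RFC} = ds^2 + \frac{p-1}{p+q-1}\,s^2 g_N + \frac{q-1}{p+q-1}\,s^2 g_{S^q}.$$
The convergence is in the pointed Gromov--Hausdorff sense, and in
$C^\infty_{loc}$ away from $\Sigma$.
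\end{enumerate}
\end{thm}

\noindent
As in \cite{Sto24}, the flow is a doubly-warped product, and the rescaled radius
of the $S^q$ factor provides the identification with the cone in (3).

The general plan goes back to Herrero and Vel\'azquez \cite{HV94,Vel94}.
One perturbs the cone by a rapidly decaying eigenfunction of the linearized flow
and removes the slower modes by a topological argument.
From \cite{Sto24} we take the coordinates, the eigenfunctions, the order in which
the maximum principle is applied in Lemma \ref{maxpr}, and the use of power
functions as barriers at small and large parabolic distance.
Our topological argument is Wa\.zewski's retraction method \cite{Waz47}, used for
geometric flows in \cite{AV97,AIK15}.
It was combined with barriers and weighted $L^2$ estimates in \cite{Sto22}, where
the singularity models are smooth.

The proof in \cite{Sto24} follows both metric coefficients, with sharp weights,
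down to the scale at which the cone is rounded off.
Three observations allow us to skip that analysis.
\begin{itemize}
\item Only the ratio of the two warping functions needs a spectral
decomposition. The other unknown enters its equation as a coefficient. Any power
rate of convergence for that coefficient is enough, and one barrier supplies it.
\item The weight need not be sharp. In the parabolic variable $\rho$, the
eigenfunctions grow like $\rho^{-\gamma}$ at the vertex, with $2<\gamma<3$.
We bound the solution by the larger weight $\rho^{-4}$, all the way to $\rho=0$.
This already makes the nonlinear error small in weighted $L^2$.
The solution therefore has to be close to the eigenfunction only on one compact
$\rho$-interval, where interior estimates replace heat kernel bounds.
\item An earlier singularity is excluded by a subcritical curvature bound that
comes from the maximum principle. No ancient solutions have to be analyzed.
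\end{itemize}
We do not recover the finer asymptotics that \cite{Sto24} obtains on the way to
its main theorem. Those are an input to the recent proof \cite{Ope26} that some
of Stolarski's flows have bounded scalar curvature.

Section \ref{setup} contains the equations and the main barrier.
Section \ref{topo} defines the initial data and deduces Theorem \ref{main} from
three propositions, which are proved in Sections \ref{pointwise}, \ref{noblowup},
and \ref{coeff}.
The only results used without proof are the standard ones stated in Appendix
\ref{facts}. Appendix \ref{constants} gives the order in which the constants are
chosen.

\section{Setup and Preliminaries} \label{setup}

From now on we translate time so that $t \in [-T,0)$, with $T$ small.
Since $N$ has positive Einstein constant, $p \ge 2$. Put
$$n = p+q \ge 12, \qquad A = \sqrt{\frac{p-1}{n-1}}, \qquad
B = \sqrt{\frac{q-1}{n-1}}.$$
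Except in Section \ref{noblowup}, the positive constants $c,C$ and those implicit
in $O(\cdot)$ depend only on $(N,g_N)$, $q$, and $k$, and $C_i$ may also depend on
$i$. In particular they do not depend on $T$.
Every statement involving $T$ is asserted for sufficiently small $T$.

\subsection{The Equations}
Let $x \in [0,\pi]$ be the distance from $o$ in the round $S^{q+1}$.
We consider smooth metrics on $M$ of the form
$$g = ds^2 + \phi^2 g_N + \psi^2 g_{S^q},$$
where $\phi$, $\psi$, and the arclength $s$ are functions of $x$.
For such metrics the Ricci flow is the system
\begin{align*}
\partial_t\, ds &= \Big( p\frac{\phi_{ss}}{\phi} + q\frac{\psi_{ss}}{\psi} \Big) ds,\\
\phi_t &= \phi_{ss} - (p-1)\frac{1-\phi_s^2}{\phi} + q\frac{\phi_s\psi_s}{\psi},\\
\psi_t &= \psi_{ss} - (q-1)\frac{1-\psi_s^2}{\psi} + p\frac{\phi_s\psi_s}{\phi},
\end{align*}
with time derivatives taken at fixed $x$.
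The flow preserves this form. For $N=S^p$ this follows from symmetry and
uniqueness, and the system is the same for every $N$.

On a neighborhood of $\Sigma$ where $\psi_s>0$, we use $r=\psi$ as a coordinate
and set
$$D = r\partial_r, \qquad w = \psi_s, \qquad v = \log\frac{B\phi}{A\psi}, \qquad
f = 1+Dv = \frac{\psi\phi_s}{\phi\psi_s}.$$
Then
\begin{equation} \label{metric}
g = w^{-2}dr^2 + (A/B)^2 r^2 e^{2v} g_N + r^2 g_{S^q},
\end{equation}
and the cone $g_{RFC}$ is given by $w=B$, $v=0$.
Substituting $\partial_s = w\partial_r$ and
$\partial_t|_r = \partial_t|_x - \psi_t\partial_r$ gives, at fixed $r$,
\begin{align}
r^2 v_t &= w^2D^2v + (q-1)\big(Dv + 1 - e^{-2v}\big), \label{eqv}\\
r^2 f_t &= w^2D^2f + (q-1-2w^2+2wDw)Df - 2(q-1)(1-e^{-2v})f, \label{eqf}\\
\cP w &= (q-1)w(1-w^2) - pw^3f^2, \label{eqw}
\end{align}
where
$$\cP = r^2\partial_t - w^2D^2 - (q-1-2w^2)D.$$
The right side of \eqref{eqf} is $D-2$ applied to the right side of \eqref{eqv}.
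On any compact time interval on which the flow is smooth,
\begin{equation} \label{pole}
\text{$w$, $f$, and $v+\log r$ are continuous up to $r=0$, where $w=1$ and $f=0$.}
\end{equation}

The components of $Rm$ tangent to $N$ are those of $g_N$ scaled by $\phi^{-2}$,
minus a tensor of constant curvature $\phi_s^2/\phi^2 = w^2f^2/r^2$.
The remaining components are the sectional curvatures
\begin{gather*}
-\frac{\psi_{ss}}{\psi} = -\frac{wDw}{r^2}, \qquad
\frac{1-\psi_s^2}{\psi^2} = \frac{1-w^2}{r^2}, \qquad
-\frac{\phi_s\psi_s}{\phi\psi} = -\frac{w^2f}{r^2},\\
-\frac{\phi_{ss}}{\phi} = -\frac{w^2(Df+f^2-f)+wfDw}{r^2}.
\end{gather*}
So wherever $0<w\le1$ and $|f|\le2$,
\begin{equation} \label{curv}
r^2|Rm| \le C\big( |1-w| + |Dw| + |f| + |Df| + e^{-2v} \big).
\end{equation}

\subsection{The Linearized Operator}
The linearization of \eqref{eqv} at the cone is $r^2v_t = \cL v$, where
$\cL = B^2D^2 + (q-1)(D+2)$. In the parabolic variables
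$$\rho = r/\sqrt{|t|}, \qquad \tau = -\log|t|,$$
we have $D=\rho\partial_\rho$ and
$\partial_\tau|_\rho = |t|\partial_t|_r - \frac12D$. Since $q-1=(n-1)B^2$,
\begin{equation} \label{defL}
\rho^{-2}(r^2\partial_t - \cL) = \partial_\tau - L, \qquad
L = B^2\Big( \partial_\rho^2 + \frac n\rho\partial_\rho + \frac{2(n-1)}{\rho^2} \Big)
- \frac\rho2\partial_\rho.
\end{equation}
The operator $L$ is formally symmetric in
$$H = L^2\big( (0,\infty),\ \rho^n e^{-\rho^2/(4B^2)}d\rho \big),$$
whose inner product and norm we denote by $\langle\cdot,\cdot\rangle$ and
$\|\cdot\|$.

Let $\gamma \in (2,3)$ be the smaller root of $\gamma^2-(n-1)\gamma+2(n-1)=0$.
With $\zeta = \rho^2/(4B^2)$ and $\nu = \frac{n-1}2-\gamma$,
$$L\big( \rho^{-\gamma}y(\zeta) \big) = \rho^{-\gamma}
\Big( \zeta y'' + (\nu+1-\zeta)y' + \frac\gamma2 y \Big).$$
Take for $y$ the Laguerre polynomials (Appendix \ref{laguerre}) and normalize.
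This gives an orthonormal basis $U_0,U_1,\dots$ of $H$ such that
$$LU_j = \Big( \frac\gamma2 - j \Big) U_j$$
and $\rho^\gamma U_j$ is a polynomial of degree $j$ in $\rho^2$ which is positive
at $\rho=0$.

\subsection{The Main Barrier}
Fix an integer $m$ such that
$$\lambda = m - \frac\gamma2 > 2k.$$
In particular $\lambda>2$. Define
$$\omega(\rho) = \rho^{-4} + \rho^{2\lambda} - \rho^{2\lambda-1}, \qquad
W(r,t) = |t|^\lambda\omega(\rho).$$
The function $\omega$ is positive and comparable to $\rho^{-4}+\rho^{2\lambda}$.
Thus $|D^iU_j| \le C_i\omega$ for $j \le m$, and
\begin{equation} \label{sizeW}
c\big( |t|^{\lambda+2}r^{-4} + r^{2\lambda} \big) \le W \le
|t|^{\lambda+2}r^{-4} + r^{2\lambda}.
\end{equation}

\begin{lem} \label{barrier}
For all sufficiently large $R$, the following holds for every coefficient $w$
with values in $(0,1]$.
The function $W$ is a supersolution of \eqref{eqv} on $\{\rho \le 1/R\}$ and on
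$\{\rho \ge R,\ r \le 1\}$, and $-W$ is a subsolution on the second set.
\end{lem}

\begin{proof}
We have
$r^2W_t = |t|^\lambda\big( \frac12\rho^{2\lambda+1} - (\lambda+2)\rho^{-2} \big)$.
As $\rho \to 0$, therefore, $r^2W_t/W \to 0$, while $DW/W \to -4$ and
$D^2W/W \to 16$.
Since $1-e^{-2W} \le 2W$, the right side of \eqref{eqv} at $v=W$ is at most
$$\big( 16 - 2(q-1) + o(1) \big) W \le (-2+o(1))W,$$
because $q \ge 10$. This proves the first claim.

If $\rho \ge 1$ and $r \le 1$, then $W \le r^{2\lambda} \le 1$. So the right side
of \eqref{eqv} at $v=\pm W$ has absolute value at most $CW$.
The other two claims follow because $r^2W_t/W \to \infty$ as $\rho \to \infty$.
\end{proof}

Fix such an $R>1$, large enough also that $U_m>0$ on $(0,1/R]$.
Let $U$ be a positive multiple of $U_m$ with $|U| \le \omega/2$, and set
$$\delta = \tfrac12\min\big\{ U(1/R),\ \inf\omega \big\} > 0.$$
Note that $(L+\lambda)U=0$. We look for a flow with $v \approx |t|^\lambda U(\rho)$.

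\section{The Initial Data and the Topological Argument} \label{topo}

Fix a smooth function $\chi:[0,\infty) \to [0,1]$ which equals $1$ on
$[0,\frac14]$ and $0$ on $[\frac12,\infty)$.
We measure the deviation from the desired behavior, and its slow modes, by
$$h = |t|^{-\lambda}\chi(r)v - U(\rho), \qquad
X(t) = |t|^{-1/16}\big( \langle h,U_j\rangle \big)_{0 \le j<m} \in \mathbb{R}^m.$$

\subsection{Construction of Initial Data}
For $\xi \in \mathbb{R}^m$ with $|\xi| \le 2$, put
$$U^\xi = U + T^{1/16}\sum_{j<m}\xi_jU_j, \qquad
V(r) = \tfrac14\log\big( 1+T^{\lambda+3}r^{-4} \big).$$
Define $g_\xi(-T)$ on $\{x \le 3\}$ by \eqref{metric}, with $r=x$ and
\begin{align*}
w &= B + (1-B)\chi(r/T),\\
v &= \chi(T^{-1/4}r)\Big[ V(r) + T^\lambda\big( 1-\chi(r/T) \big)
U^\xi\big( r/\sqrt T \big) \Big].
\end{align*}
For $r \le T/4$ this is the metric
$dr^2 + r^2g_{S^q} + (A/B)^2(r^4+T^{\lambda+3})^{1/2}g_N$, which is smooth across
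$\Sigma$. For $r \ge T^{1/4}$ it is exactly the cone.
Extend it over $\{x \ge 3\}$ by any smooth doubly-warped cap that is independent
of $T$ and $\xi$. Let $g_\xi(t)$ be the maximal Ricci flow with this initial value.

\begin{lem} \label{initial}
At $t=-T$ the following hold.
\begin{enumerate}
\item[(a)] $B \le w \le 1$, $0 \le f \le \frac54$, and $|v| \le W$. Moreover $v>0$
for $\rho \le 1/R$.
\item[(b)] $|D^iw| + |D^if| \le C_i$ and $|D^iv| \le C_iW$ for all $i \ge 0$.
\item[(c)] $h = T^{1/16}\sum_{j<m}\xi_jU_j + \eta$, where $\|\eta\| \le CT$, and
$|D^i\eta| \le C_iT$ for $\frac1{2R} \le \rho \le 2R$.
\end{enumerate}
\end{lem}

\begin{proof}
The cutoffs have $D$-derivatives bounded independently of $T$, and
$$|D^iV| \le C_iT^{\lambda+1}\rho^{-4} \le C_iTW, \qquad
|U^\xi| \le \big( \tfrac12+CT^{1/16} \big)\omega, \qquad
|D^iU^\xi| \le C_i\omega.$$
This gives the bounds on $w$, $|v|$, and their derivatives.
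On $[0,1/R]$ the function $\rho^\gamma U$ has a positive minimum and each
$\rho^\gamma U_j$ is bounded. Hence $U^\xi>0$ and $v>0$ there.

For $r \le T/4$ we have $f = r^4/(r^4+T^{\lambda+3})$, which lies in $[0,1]$ and
has bounded $D$-derivatives. For $T/4 \le r \le T^{1/4}$, \eqref{sizeW} gives
$|D^i(f-1)| \le C_i(T^{\lambda-2}+T^{\lambda/2})$, which tends to $0$ with $T$.
For larger $r$, $f=1$. This proves (a) and (b).

Finally, $\eta = T^{-\lambda}V$ for $T^{1/2} \le \rho \le \frac14T^{-1/4}$, and
$|\eta| \le C\omega$ elsewhere.
Since $n \ge 12$, the function $\rho^{-4}$ lies in $H$, and the restriction of
$\omega$ to the complement of this interval has norm $O(T^{5/4})$.
This proves (c).
\end{proof}

The map $\xi \mapsto X_\xi(-T)$ is affine, and by (c) it equals
$\xi+O(T^{15/16})$ for $|\xi| \le 2$. It therefore maps
$$\Xi = \{ \xi : |\xi| \le 2,\ |X_\xi(-T)| \le 1 \}$$
homeomorphically onto the closed unit ball. From now on $\xi \in \Xi$.

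\subsection{The Retraction Argument}

\begin{definition} \label{admissible}
Let $-T \le t_1<0$. The flow $g_\xi$ is \emph{admissible up to $t_1$} if it exists
on $[-T,t_1]$ and satisfies there
\begin{enumerate}
\item[(A1)] $|Rm| \le T^{-1/4}$ on $\{x \ge \frac14\}$,
\item[(A2)] $\psi_s \ge B/2$ on $\{x \le 2\}$,
\item[(A3)] $|h| \le \delta$ for $1/R \le \rho \le R$.
\end{enumerate}
\end{definition}

By (A2), $r$ is a coordinate on $\{x \le 2\}$, and we use it only there.
By (A1), $\psi = 2+O(T^{3/4})$ at $x=2$. So the range of $r$ contains $[0,1]$, and
$h$ and $X$ are defined. At $t=-T$ all three inequalities are strict.

We now state the estimates needed for the argument. Their constants do not depend
on $\xi$ or $t_1$.

\begin{prop} \label{propA}
If $g_\xi$ is admissible up to $t_1$, then on $[-T,t_1]$ we have $|Rm| \le C$ on
$\{x \ge \frac14\}$ and $\frac34B \le \psi_s \le 1$ on $\{x \le 2\}$.
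Moreover, for $0<r \le \frac12$,
\begin{gather}
v \ge -C, \qquad 0 \le f \le \tfrac43, \qquad |D^iw|+|D^if| \le C_i, \qquad
|Rm| \le Cr^{-2}, \label{coarse}\\
|v|+|Dv|+|D^2v| \le CW, \qquad |w-B| \le C\big( r+|t|/r \big). \label{fine}
\end{gather}
\end{prop}

\begin{prop} \label{propB}
If $-T<t_*<0$ and $g_\xi$ is admissible up to every $t_1 \in [-T,t_*)$, then
$g_\xi$ exists beyond $t_*$.
\end{prop}

\begin{prop} \label{propC}
Suppose that $g_\xi$ is admissible up to $t_1>-T$.
\begin{enumerate}
\item[(a)] If $|X(t)|=1$ for some $t \in [-T,t_1]$, then $\frac d{dt}|X|^2>0$ at
that time.
\item[(b)] If $|X| \le 1$ on $[-T,t_1]$, then $|h| \le \delta/2$ for
$1/R \le \rho \le R$ and $t \in [-T,t_1]$.
\end{enumerate}
\end{prop}

\begin{lem} \label{retraction}
For some $\xi \in \Xi$, the flow $g_\xi$ is admissible up to every $t_1<0$.
\end{lem}

\begin{proof}
Let $t_\xi$ be the supremum of the times $t_1 \in [-T,0)$ such that $g_\xi$ is
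admissible up to $t_1$ and $|X_\xi| \le 1$ on $[-T,t_1]$.
Suppose that $t_\xi<0$ for every $\xi \in \Xi$.

Fix $\xi$. We claim that (A1)--(A3) hold strictly on $[-T,t_\xi+\epsilon]$ for
some $\epsilon>0$. This is clear if $t_\xi=-T$.
Otherwise the flow exists beyond $t_\xi$ by Proposition \ref{propB}.
By continuity it is admissible up to $t_\xi$, with $|X_\xi| \le 1$.
Propositions \ref{propA} and \ref{propC}(b) make (A1)--(A3) strict on
$[-T,t_\xi]$, and the claim follows.

The definition of $t_\xi$ now forces $|X_\xi(t_\xi)|=1$.
By Proposition \ref{propC}(a),
\begin{equation} \label{crossing}
|X_\xi|<1 \ \text{ on } [-T,t_\xi), \qquad
|X_\xi|>1 \ \text{ on } (t_\xi,t_\xi+\epsilon].
\end{equation}
The Ricci flow depends continuously on its initial value, so $g_{\xi'}$ is
admissible up to $t_\xi+\epsilon$ for all $\xi'$ near $\xi$.
As $\xi' \to \xi$, the functions $v+\log r = \log(B\phi/A)$ converge uniformly on
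$[0,\frac12] \times [-T,t_\xi+\epsilon]$, and hence $X_{\xi'} \to X_\xi$
uniformly. By \eqref{crossing}, $t_{\xi'} \to t_\xi$.

Thus $X_\xi(-T) \mapsto X_\xi(t_\xi)$ is a continuous map from the closed unit
ball of $\mathbb{R}^m$ to its boundary.
It fixes the boundary, since $|X_\xi(-T)|=1$ implies $t_\xi=-T$ by
\eqref{crossing}. No such retraction exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take the flow given by Lemma \ref{retraction}. It satisfies the estimates of
Proposition \ref{propA} on $[-T,0)$.

(1) At $r=\ell:=|t|^{(\lambda+2)/4}$ we have $W \le 2$ by \eqref{sizeW}. So
$v \le C$ and $\phi \le C\ell$ there.
Since $D\log\phi = f \ge 0$, it follows that $\phi \le C\ell$ on $\Sigma$.
The submanifold $\Sigma$ is totally geodesic and has scalar curvature
$p(p-1)\phi^{-2}$. Therefore
$$\sup_M|Rm| \ge c\,\ell^{-2} = c\,|t|^{-1-\lambda/2} \ge c\,|t|^{-1-k}.$$

(2) The curvature is bounded on $\{x \ge \frac14\}$. On the rest of $M$ we have
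$\frac34B\,d_{g(t)}(\cdot,\Sigma) \le r \le \frac12$ and $|Rm| \le Cr^{-2}$.

(3) For $0<\rho \le \frac12|t|^{-1/2}$,
$$|t|^{-1}g(t) = w^{-2}d\rho^2 + (A/B)^2\rho^2e^{2v}g_N + \rho^2g_{S^q}.$$
By \eqref{fine}, $v \to 0$ and $w \to B$ as $t \nearrow 0$, locally uniformly in
$\rho \in (0,\infty)$. By \eqref{coarse} the convergence is in $C^\infty_{loc}$.
The limit is $g_{RFC}$, with $s=\rho/B$.
Finally, $w \ge \frac34B$ and $\phi$ is nondecreasing in $r$. So for each
$\epsilon>0$ the set $\{\rho \le \epsilon\}$ has rescaled diameter at most
$C\epsilon$ when $t$ is close to $0$.
This gives the pointed Gromov--Hausdorff convergence.
\end{proof}

\section{Pointwise Estimates} \label{pointwise}

In this section $g_\xi$ is admissible up to $t_1$, and $t \in [-T,t_1]$.
Proposition \ref{propA} is the combination of the five lemmas below.

\subsection{Bounds from the Maximum Principle}

\begin{lem} \label{boundary}
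On $\{\frac14 \le x \le 2\}$ we have $r = x+O(T^{3/4})$ and
$$\tfrac34B \le w \le 1, \qquad 0 \le f \le \tfrac54, \qquad |v| \le \tfrac12.$$
\end{lem}

\begin{proof}
By (A1), the functions $\phi$, $\psi$, and $ds/dx$ differ from their initial values
$Ax/B$, $x$, and $1/B$ by $O(T^{3/4})$. Also $\phi_{ss}$ and $\psi_{ss}$ are
$O(T^{-1/4})$.
Comparing first derivatives with difference quotients over $x$-intervals of
length $T^{1/2}$ gives $\phi_s = A+O(T^{1/4})$ and $\psi_s = B+O(T^{1/4})$.
So $(w,f,v) = (B,1,0)+O(T^{1/4})$.
\end{proof}

\begin{lem} \label{maxpr}
For $0<r \le 1$,
$$|v| \le W, \qquad v \ge -Cr^2, \qquad 0 \le f \le \tfrac43, \qquad
\tfrac34B \le w \le 1.$$
\end{lem}

\begin{proof}
We apply the maximum principle four times. The values at $r=0$, at $r=1$, and at
$t=-T$ are controlled by \eqref{pole}, Lemma \ref{boundary}, and Lemma
\ref{initial}(a), respectively.

First, the right side of \eqref{eqw} is negative where $w>1$. Hence $w \le 1$, and
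Lemma \ref{barrier} applies.

Second, $v = |t|^\lambda(U+h)$ for $1/R \le \rho \le R$. By (A3) and the choice of
$\delta$, we have $|v| \le W$ there, and
\begin{equation} \label{positive}
v \ge \delta|t|^\lambda \quad \text{at } \rho=1/R.
\end{equation}
By \eqref{pole}, $0 \le v \le W$ in a neighborhood of $\{r=0\}$.
Comparison on the rest of $\{\rho \le 1/R\}$, where the coefficients of \eqref{eqv}
are bounded, gives $0 \le v \le W$ on all of $\{\rho \le 1/R\}$.
Since $W(1,t) \ge 1-\sqrt T \ge \frac12$, comparison also gives $|v| \le W$ on
$\{\rho \ge R,\ r \le 1\}$.
As $W \le Cr^{2\lambda}$ for $\rho \ge 1/R$, we conclude that $v \ge -Cr^2$
everywhere.

Third, divide the linear equation \eqref{eqf} by $r^2$. Its zeroth-order
coefficient is $2(q-1)(e^{-2v}-1)/r^2$, which is at most $C$.
Therefore $0 \le f \le \frac54e^{CT} \le \frac43$.

Fourth, the right side of \eqref{eqw} is now at least
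$(n-1)w\big( B^2-\frac{16}9w^2 \big)$, which is positive where $0<w<\frac34B$.
Hence $w \ge \frac34B$.
\end{proof}

\subsection{Interior Estimates}

\begin{lem} \label{interior}
For $0<r \le \frac12$ we have $|D^iw|+|D^if| \le C_i$ and $|Dv|+|D^2v| \le CW$.
\end{lem}

\begin{proof}
Fix $(r_0,t_0)$ with $r_0 \le \frac12$, and let
$$Q = [r_0/2,2r_0] \times \big[ \max\{-T,t_0-r_0^2\},\ t_0 \big].$$
Rescale $r$ by $r_0$ and $t$ by $r_0^2$.
Equations \eqref{eqv}--\eqref{eqw} keep their form and are uniformly parabolic by
Lemma \ref{maxpr}.
We apply the estimates of Appendix \ref{parabolic} on successively smaller
cylinders, using Lemma \ref{initial}(b) when $Q$ reaches $t=-T$.

Equation \eqref{eqw} has bounded coefficients and a bounded right side.
So (P1) bounds $w$ in $C^\alpha$, and then (P2) bounds $Dw$ in $C^\alpha$.
Now the same two estimates apply to \eqref{eqf} and bound $f$ and $Df$ in
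$C^\alpha$.
Thus $Dv=f-1$ and, by \eqref{eqv}, $r^2v_t$ are bounded.
As $v \ge -C$, the functions $e^{-2v}$ and $(1-e^{-2v})/v$ are bounded and
Lipschitz.
All coefficients and right sides are now bounded in $C^\alpha$.
Applying (P3) alternately to \eqref{eqw}, \eqref{eqf}, and their successive
$D$-derivatives gives the first claim.

Next write $1-e^{-2v} = \frac{1-e^{-2v}}v\,v$, so that \eqref{eqv} becomes a
homogeneous linear equation with coefficients bounded in $C^\alpha$.
By (P3), $|Dv|+|D^2v| \le C\sup_QW$ at $(r_0,t_0)$.
Since $|t| \le |t_0|+r_0^2$ on $Q$, \eqref{sizeW} gives
$\sup_QW \le CW(r_0,t_0)$.
\end{proof}

\begin{lem} \label{curvature}
We have $|Rm| \le Cr^{-2}$ for $0<r \le \frac12$, and $|Rm| \le C$ on
$\{x \ge \frac14\}$.
\end{lem}

\begin{proof}
The first bound follows from \eqref{curv} and Lemmas \ref{maxpr} and
\ref{interior}. With Lemma \ref{boundary}, it gives $|Rm| \le C$ at $x=\frac14$.
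On $\{x \ge \frac14\}$ the initial metric does not depend on $T$ or $\xi$, and by
(A1)
$$(\partial_t-\Delta)|Rm|^2 \le C|Rm|^3 \le CT^{-1/4}|Rm|^2.$$
The maximum principle gives $|Rm|^2 \le Ce^{CT^{3/4}}$ there.
\end{proof}

\subsection{A Barrier for the Radial Coefficient}
Put
$$\sigma = r + |t|/r = |t|^{1/2}(\rho+\rho^{-1}).$$
For $r \le 1$, \eqref{sizeW} and $\lambda>2$ give $W \le \sigma^4$. Hence
\begin{equation} \label{Wsigma}
\min\{1,W\} \le \min\{1,\sigma\}.
\end{equation}

\begin{lem} \label{slope}
For $0<r \le \frac12$ we have $|w-B| \le C\sigma$.
\end{lem}

\begin{proof}
Equation \eqref{eqw} can be written as
$$(\cP+b)(w-B) = pw^3(1-f^2), \qquad b = (n-1)w(w+B).$$
Since $w \ge \frac34B$, we have $b \ge \frac{21}{16}(q-1) \ge q+1$. Therefore
$$(\cP+b)\sigma = (b+w^2-q)\,r + (b+q-1-3w^2)\frac{|t|}r \ge \sigma.$$
On the other hand $|1-f^2| \le C|Dv| \le C\min\{1,W\} \le C\sigma$.
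We also have $|w-B| \le 2\sigma$ near $r=0$, at $r=\frac12$, and at $t=-T$.
For the last case, note that initially $w=B$ unless $r \le T$, and then
$\sigma \ge 1$.
Comparison with $\pm C\sigma$ proves the lemma.
\end{proof}

\section{No Inner Region Blow-Up} \label{noblowup}

\begin{proof}[Proof of Proposition \ref{propB}]
Here $t \in [-T,t_*)$, and constants may also depend on $T$, $\xi$, and $t_*$.
Positive constants are subsolutions of \eqref{eqv}.
So \eqref{pole}, \eqref{positive}, and Lemma \ref{initial}(a) give $v \ge c>0$ on
$\{\rho \le 1/R\}$. In particular this holds for $r \le r_*:=|t_*|^{1/2}/R$.

On $\{r \le r_*\}$, the right side of \eqref{eqf} has bounded coefficients, and the
coefficient of $f$ is at most $-c$.
Hence $r^\beta$ is a supersolution for all small $\beta \in (0,1)$.
Initially $f=O(r^4)$, so comparison gives
$$0 \le f \le Cr^\beta.$$
Next, \eqref{eqw} says that
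$$\big( \cP+(q-1)w(1+w) \big)(1-w) = pw^3f^2 \le Cr^\beta.$$
If $\beta$ is small, the operator on the left takes $r^\beta$ to at least
$cr^\beta$. Initially $w=1$ near $r=0$, so comparison gives
$$0 \le 1-w \le Cr^\beta.$$
After increasing $C$, both bounds hold for $r \le \frac12$.
Interpolating in the variable $\log r$ with $|D^2w|+|D^2f| \le C$, we obtain
$|Dw|+|Df| \le Cr^{\beta/2}$.
Integrating $Dv=f-1$ inward from $r=\frac12$ gives $e^{-2v} \le Cr^2$.
By \eqref{curv},
\begin{equation} \label{subcritical}
|Rm| \le Cr^{-2+\beta/2} \qquad \text{for } 0<r \le \tfrac12.
\end{equation}

Suppose that the curvature is unbounded as $t \nearrow t_*$.
Choose $t_i \nearrow t_*$ and $y_i \in M$ with
$$K_i := |Rm|(y_i,t_i) = \max_{M \times [-T,t_i]}|Rm| \to \infty.$$
By Proposition \ref{propA}, $y_i \in \{x<\frac14\}$ for large $i$, and
$r(y_i,t_i) \to 0$. By Shi's estimate, $|\nabla Rm| \le CK_i^{3/2}$ at time $t_i$.
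Move radially outward from $y_i$ by a small fixed multiple of $K_i^{-1/2}$.
Since $\psi_s \ge B/2$, we reach a point where $|Rm| \ge K_i/2$ and
$cK_i^{-1/2} \le r \le \frac12$.
Then \eqref{subcritical} gives $K_i \le CK_i^{1-\beta/4}$, which is false for
large $i$. So the curvature is bounded, and the flow extends beyond $t_*$.
\end{proof}

\section{Coefficient Estimate} \label{coeff}

Let $g_\xi$ be admissible up to $t_1>-T$. We regard $h$ as a function of
$(\rho,\tau)$, starting at $\tau_0=-\log T$.

\begin{lem} \label{error}
The function $E = h_\tau-(L+\lambda)h$ satisfies
$$|E| \le Ce^{-\tau/8}(\rho+\rho^{-1})^{1/4}\rho^{-2}\omega(\rho)
\qquad \text{and} \qquad \|E\| \le Ce^{-\tau/8}.$$
\end{lem}

\begin{proof}
By \eqref{defL} and $(L+\lambda)U=0$,
$$E = |t|^{-\lambda}\rho^{-2}F, \qquad F = (r^2\partial_t-\cL)(\chi v).$$
We claim that $|F| \le C\min\{1,\sigma\}W$. For $r \le \frac14$, \eqref{eqv} gives
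$$F = (w^2-B^2)D^2v + (q-1)\big( 1-2v-e^{-2v} \big).$$
The first term satisfies the claimed bound by \eqref{fine} and $0<w \le 1$.
Since $v \ge -C$, the second has absolute value at most $C|v|\min\{1,|v|\}$, so it
satisfies the bound by \eqref{Wsigma}.
For $\frac14 \le r \le \frac12$, \eqref{eqv} and \eqref{fine} give $|F| \le CW$,
and $\sigma \ge \frac14$. For $r \ge \frac12$, $F=0$. This proves the claim.

The pointwise bound now follows from $\min\{1,\sigma\} \le \sigma^{1/4}$.
The function $(\rho+\rho^{-1})^{1/4}\rho^{-2}\omega$ grows polynomially at
infinity, and its square is $O(\rho^{-25/2})$ at $0$.
It lies in $H$ because $n \ge 12$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propC}]
Let $h_j = \langle h,U_j\rangle$. By \eqref{fine},
$|h|+|Dh|+|D^2h| \le C\omega$. Together with Lemma \ref{error}, this shows that
$Lh$ and $h_\tau$ are dominated by a fixed element of $H$.
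We may therefore differentiate $h_j$ under the integral sign and integrate by
parts. The boundary terms at $0$ are $O(\rho^{n-5-\gamma})$, and those at infinity
carry a Gaussian factor, so they vanish. Thus
\begin{equation} \label{modes}
\frac{dh_j}{d\tau} = (m-j)h_j + \langle E,U_j\rangle \qquad \text{for all } j \ge 0.
\end{equation}

(a) For $j<m$ we have $X_j = e^{\tau/16}h_j$ and $m-j \ge 1$. Hence
$$\frac12\frac d{d\tau}|X|^2 \ge |X|^2 - e^{\tau/16}\|E\|\,|X|
\ge |X|^2 - CT^{1/16}|X|.$$
This is positive when $|X|=1$.

(b) For $j \ge m$, \eqref{modes} gives
$|h_j(\tau)| \le |h_j(\tau_0)| + \int_{\tau_0}^\tau|\langle E,U_j\rangle|$.
By Minkowski's inequality and Lemmas \ref{initial}(c) and \ref{error},
$$\Big( \sum_{j \ge m}h_j(\tau)^2 \Big)^{1/2}
\le \|\eta\| + \int_{\tau_0}^\tau\|E\| \le CT^{1/8}.$$
The modes with $j<m$ have total norm $e^{-\tau/16}|X| \le T^{1/16}$.
Hence $\|h\| \le CT^{1/16}$ on the whole time interval.

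For $\frac1{2R} \le \rho \le 2R$, the equation $h_\tau=(L+\lambda)h+E$ is uniformly
parabolic with fixed smooth coefficients.
There $|E| \le CT^{1/8}$, and $h(\cdot,\tau_0)$ is $O(T^{1/16})$ in $C^3$ by Lemma
\ref{initial}(c).
Apply (P4) on the time interval $[\max\{\tau_0,\tau-1\},\tau]$. It gives
$|h(\rho,\tau)| \le CT^{1/16} \le \delta/2$ for $1/R \le \rho \le R$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\appendix

\section{Analytic Facts} \label{facts}

\subsection{Ricci Flow on a Closed Manifold}
Every smooth metric is the initial value of a unique maximal Ricci flow.
The flow extends past any finite time up to which its curvature is bounded, and it
satisfies $(\partial_t-\Delta)|Rm|^2 \le C|Rm|^3$ \cite{Ham82,Ham95}.
Shi's estimate \cite{Shi89} says that if $|Rm| \le K$ on
$M \times [t-K^{-1},t]$, then $|\nabla Rm| \le CK^{3/2}$ at time $t$.
Both constants depend only on the dimension.

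If a flow exists on a compact time interval, then so do the flows of all
$C^\infty$-nearby initial metrics. They converge to it in $C^2$, uniformly in time,
as the initial metrics converge in $C^\infty$ \cite{BGI20}.

\subsection{Linear Parabolic Equations} \label{parabolic}
Let $I' \Subset I$ be bounded intervals and $Q = I \times [-d,0]$, with
$0<d \le 1$. Let $u$ be a smooth solution on $Q$ of
$$u_t = a_2u_{yy} + a_1u_y + a_0u + F, \qquad
\Lambda^{-1} \le a_2 \le \Lambda, \quad |a_1|,|a_0| \le \Lambda.$$
We use two versions of each estimate.
In the interior version, $d=1$, $Q' = I' \times [-d',0]$ with $d'<1$, and $J=0$.
In the initial version, $Q' = I' \times [-d,0]$ and $J = \|u(\cdot,-d)\|_{C^3(I)}$.
H\"older norms are parabolic, and suprema without a subscript are over $Q$.
\begin{enumerate}
\item[(P1)] For some $\alpha=\alpha(\Lambda) \in (0,1)$,
$\|u\|_{C^\alpha(Q')} \le C(\sup|u|+\sup|F|+J)$.
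\item[(P2)] If $\|a_2\|_{C^\alpha(Q)} \le \Lambda$, then
$\|u_y\|_{C^\alpha(Q')} \le C(\sup|u|+\sup|F|+J)$.
\item[(P3)] If $\|a_i\|_{C^\alpha(Q)} \le \Lambda$ for $i=0,1,2$, then
$$\|u\|_{C^{2,\alpha}(Q')} \le C\big( \sup|u|+\|F\|_{C^\alpha(Q)}+J \big).$$
\item[(P4)] $\sup_{Q'}|u| \le C\big( \|u\|_{L^2(Q)}+\sup|F|+J \big)$.
\end{enumerate}
In (P2) and (P3), $\alpha \in (0,1)$ is arbitrary.
The constants depend only on $\Lambda$, $\alpha$, $I$, $I'$, and $d'$.
These are, in order, the Krylov--Safonov estimate, the $L^p$ estimate followed by
the Sobolev embedding, the Schauder estimate, and the local maximum principle.
See \cite[Chapters IV and VII]{Lie96}.

\subsection{Laguerre Polynomials} \label{laguerre}
For $\nu>-1$, the Laguerre polynomial $y=L_j^{(\nu)}$ has degree $j$, is positive
at $0$, and solves $\zeta y''+(\nu+1-\zeta)y'+jy=0$.
These polynomials form a complete orthogonal system in
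$L^2((0,\infty),\zeta^\nu e^{-\zeta}d\zeta)$ \cite[Sections 5.1 and 5.7]{Sze75}.

\section{Constants} \label{constants}

The data $(N,g_N)$, $q$, and $k$ are given, and the cutoff $\chi$ and the cap on
$\{x \ge 3\}$ are fixed once. The remaining choices are made in this order.
\begin{itemize}
\item $m$ and $\lambda=m-\gamma/2$, so that $\lambda>2k$.
\item $R$, as in Lemma \ref{barrier}, and then $U$ and $\delta$.
\item $T$, small in terms of all of the above.
\item $\xi$, by Lemma \ref{retraction}.
\end{itemize}

\begin{thebibliography}{Ham95}

\bibitem[AIK15]{AIK15}
S.~B. Angenent, J.~Isenberg, and D.~Knopf,
\emph{Degenerate neckpinches in Ricci flow},
J. Reine Angew. Math. \textbf{709} (2015), 81--117.

\bibitem[AV97]{AV97}
S.~B. Angenent and J.~J.~L. Vel\'azquez,
\emph{Degenerate neckpinches in mean curvature flow},
J. Reine Angew. Math. \textbf{482} (1997), 15--66.

\bibitem[BGI20]{BGI20}
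E.~Bahuaud, C.~Guenther, and J.~Isenberg,
\emph{Convergence stability for Ricci flow},
J. Geom. Anal. \textbf{30} (2020), 310--336.

\bibitem[GZ08]{GZ08}
H.-L. Gu and X.-P. Zhu,
\emph{The existence of type II singularities for the Ricci flow on $S^{n+1}$},
Comm. Anal. Geom. \textbf{16} (2008), 467--494.

\bibitem[Ham82]{Ham82}
R.~S. Hamilton,
\emph{Three-manifolds with positive Ricci curvature},
J. Differential Geom. \textbf{17} (1982), 255--306.

\bibitem[Ham95]{Ham95}
R.~S. Hamilton,
\emph{The formation of singularities in the Ricci flow},
Surveys in Differential Geometry, Vol. II, International Press, 1995, 7--136.

\bibitem[HV94]{HV94}
M.~A. Herrero and J.~J.~L. Vel\'azquez,
\emph{Explosion de solutions d'\'equations paraboliques semilin\'eaires
supercritiques},
C. R. Acad. Sci. Paris S\'er. I Math. \textbf{319} (1994), 141--145.

\bibitem[Lie96]{Lie96}
G.~M. Lieberman,
\emph{Second Order Parabolic Differential Equations},
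World Scientific, 1996.

\bibitem[Ope26]{Ope26}
OpenAI,
\emph{A closed Ricci flow with bounded scalar curvature and finite-time curvature
blowup},
preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Shi89]{Shi89}
W.-X. Shi,
\emph{Deforming the metric on complete Riemannian manifolds},
J. Differential Geom. \textbf{30} (1989), 223--301.

\bibitem[Sto22]{Sto22}
M.~Stolarski,
\emph{Closed Ricci flows with singularities modeled on asymptotically conical
shrinkers},
arXiv:2202.03386.

\bibitem[Sto24]{Sto24}
M.~Stolarski,
\emph{Curvature blow-up in doubly-warped product metrics evolving by Ricci flow},
Mem. Amer. Math. Soc. \textbf{295} (2024); first posted on arXiv in May 2019.

\bibitem[Sze75]{Sze75}
G.~Szeg\H{o},
\emph{Orthogonal Polynomials}, 4th ed.,
Amer. Math. Soc. Colloq. Publ. \textbf{23}, 1975.

\bibitem[Vel94]{Vel94}
J.~J.~L. Vel\'azquez,
\emph{Curvature blow-up in perturbations of minimal cones evolving by mean
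curvature flow},
Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{21} (1994), 595--628.

\bibitem[Wa\.z47]{Waz47}
T.~Wa\.zewski,
\emph{Sur un principe topologique de l'examen de l'allure asymptotique des
int\'egrales des \'equations diff\'erentielles ordinaires},
Ann. Soc. Polon. Math. \textbf{20} (1947), 279--313.

\end{thebibliography}

\end{document}
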